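# A Short Proof of the Localization Accuracy Gain in MIMO Radar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godrich, Haimovich and Blum showed that for a coherent multiple-input multiple-output (MIMO) radar with $M\ge3$ transmitters and $N\ge3$ receivers, the smallest Cramér–Rao lower bound (CRLB) on the total localization variance is $2\eta_c/(MN)$. Here $\eta_c$ is the single-path ranging bound, and the minimum is attained by sensors placed symmetrically around the target. This paper gives a short proof that starts from the received waveforms. The CRLB is written as the maximum of a quadratic function, which one energy integral makes explicit, and the bound follows by evaluating this function at a trial point. The argument needs no matrix inversion, eigenvalues or constrained optimization. The same computation gives the closed-form coherent and non-coherent CRLBs and the exact condition for an optimal layout.

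## I. Introduction

### A. Background and Motivation

A MIMO radar with widely separated antennas sees a target along $MN$ propagation paths. When the sensors share a phase reference, the carrier phase on each path helps to locate the target. Godrich, Haimovich and Blum [1] determined the accuracy this allows. Their main theorem states that, for orthogonal narrowband waveforms and $M,N\ge3$, the CRLBs of the two coordinates satisfy

$$
\min_{\text{layouts}}\left(\sigma_x^2+\sigma_y^2\right)=\frac{2\eta_c}{MN},\tag{1}
$$

and that equally spaced bearings, or superpositions of such sets, attain the minimum.

The proof in [1] has two stages. The first computes a Fisher information matrix (FIM) of order $MN+2$ entry by entry, applies the chain rule, and removes the unknown target amplitude by block determinants. The second relaxes the resulting minimization, passes to an epigraph form, and solves the Karush–Kuhn–Tucker (KKT) conditions.

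Related placement problems are well understood in passive localization. Lee [2] expressed the accuracy of hyperbolic multilateration through moments of inertia of the bearing vectors, and Levanon [3] studied its best value in the plane. The closest argument to ours is that of Yang and Scheuing [4] for time differences of arrival. They bound the trace of the inverse FIM through the trace of the FIM, and find that optimal bearing vectors have zero sum and isotropic second moments. Zhao, Chen and Lee [5] relate such isotropy to tight frames. For MIMO radar, Sadeghi et al. [6] optimize the determinant of the FIM.

The shortest route to (1) that we know from this literature still has two stages. One computes the blocks of the FIM and takes a Schur complement, as in [7]. One then applies the arithmetic–harmonic mean inequality to its eigenvalues, in the manner of [4].

Here both stages are carried out inside one maximization, obtained by completing a square. This variational form of an inverse matrix is classical, notably in optimal design [8]. The theorem belongs to [1], and the role of the trace and of isotropy is known from [2]–[4]. What is offered is a more direct proof.

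### B. Main Contributions

1. The Fisher information is obtained as a sum of three squares, without computing any entry of the FIM.
2. The lower bound in (1) is proved by substituting a trial point, and the equality condition comes from the same step. Layouts with a singular FIM need no separate argument.
3. The narrowband approximation used in [1] is justified with an explicit error bound. We also note that the symmetric layouts are not the only optimal ones.

Section II fixes the model, and Section III derives the CRLB. Section IV proves (1), and Section V concludes. The appendices contain the standard Gaussian information formula and the finite-bandwidth estimate.

Regarding notation, bold letters denote vectors and matrices, and $\mathbf e_1,\mathbf e_2$ are the coordinate vectors of the plane. The brackets $\langle\cdot\rangle=\frac1{MN}\sum_{k=1}^M\sum_{\ell=1}^N(\cdot)$ denote the average over all paths.

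## II. System Model

We use the model of [1]. Transmitters $T_1,\dots,T_M$ and receivers $R_1,\dots,R_N$ lie in the plane. The target is at a point $X=(x,y)$ distinct from all of them. With $c$ the speed of light, the path delays are

$$
\tau_{\ell k}=\frac{\|X-T_k\|+\|X-R_\ell\|}{c}.\tag{2}
$$

Under *coherent* processing with carrier frequency $f_c$, receiver $\ell$ observes

$$
r_\ell(t)=\sum_{k=1}^M\zeta\, e^{-j2\pi f_c\tau_{\ell k}}s_k(t-\tau_{\ell k})+w_\ell(t),\tag{3}
$$

where $\zeta\ne0$ is an unknown complex amplitude. Under *non-coherent* processing, each path has its own unknown complex amplitude:

$$
r_\ell(t)=\sum_{k=1}^M\alpha_{\ell k}\,s_k(t-\tau_{\ell k})+w_\ell(t).\tag{4}
$$

The noises are independent, circular, white and Gaussian, with spectral density $\sigma_w^2$. The echoes are observed in full.

The waveforms are orthogonal: for $k\ne k'$, we have $\int s_k(t-\tau)s_{k'}^*(t-\tau')\,dt=0$ whenever $(\tau,\tau')$ is near one of the pairs $(\tau_{\ell k},\tau_{\ell k'})$. Their spectra satisfy

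$$
\int|S_k(f)|^2df=1,\qquad\int f|S_k(f)|^2df=0,\qquad\int f^2|S_k(f)|^2df=\beta_k^2<\infty.\tag{5}
$$

The middle condition centers each spectrum on the carrier, and is implicit in the closed forms of [1]. Put $\beta^2=\langle\beta_k^2\rangle$ and $\varepsilon_k=\beta_k^2/f_c^2$.

Let $\mathbf u_k$ and $\mathbf v_\ell$ be the unit vectors pointing from $T_k$ and $R_\ell$ to the target. Denote their means by $\bar{\mathbf u}$ and $\bar{\mathbf v}$, and set $\mathbf h_{\ell k}=\mathbf u_k+\mathbf v_\ell$. By (2), the derivative of a delay along a target displacement $\mathbf d\in\mathbb R^2$ is

$$
\dot\tau_{\ell k}=\mathbf h_{\ell k}^T\mathbf d/c.\tag{6}
$$

## III. Localization CRLB

For a positive definite matrix $\mathbf A$, completing the square gives

$$
2\mathbf z^T\boldsymbol\delta-\boldsymbol\delta^T\mathbf A\boldsymbol\delta
=\mathbf z^T\mathbf A^{-1}\mathbf z-(\boldsymbol\delta-\mathbf A^{-1}\mathbf z)^T\mathbf A(\boldsymbol\delta-\mathbf A^{-1}\mathbf z),\tag{7}
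$$

so the maximum of the left side over $\boldsymbol\delta$ is $\mathbf z^T\mathbf A^{-1}\mathbf z$.

Let $\mathbf J$ be the FIM of all the unknown real parameters. A parameter increment $\boldsymbol\delta$ consists of a target displacement $\mathbf d$ and increments of the amplitudes. Apply (7) with $\mathbf A=\mathbf J$ and $\mathbf z=(\mathbf e,\mathbf 0)$, where $\mathbf e$ is a unit vector in the plane. The CRLB for the target coordinate along $\mathbf e$ is then

$$
\sigma^2(\mathbf e)=\sup_{\boldsymbol\delta}\left\{2\mathbf e^T\mathbf d-\boldsymbol\delta^T\mathbf J\boldsymbol\delta\right\}.\tag{8}
$$

For singular $\mathbf J$, formula (8) is the usual extension of the CRLB, with value $+\infty$ if some null vector of $\mathbf J$ has $\mathbf e^T\mathbf d\neq0$. We write $\sigma_x^2=\sigma^2(\mathbf e_1)$ and $\sigma_y^2=\sigma^2(\mathbf e_2)$.

Let $E_{\ell k}(f)$ be the spectrum of the $k$th echo in (3) or (4), and let a dot denote the derivative along $\boldsymbol\delta$. The standard formula for signals in white noise, proved in Appendix A, reads

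$$
\boldsymbol\delta^T\mathbf J\boldsymbol\delta=\frac2{\sigma_w^2}\sum_{k,\ell}\int|\dot E_{\ell k}(f)|^2df.\tag{9}
$$

### A. Non-coherent Processing CRLB

This case serves as a benchmark and is not needed for (1). Define

$$
\eta_{nc}=\frac{c^2\sigma_w^2}{8\pi^2\beta^2},\qquad
\mathbf F=\sum_{k,\ell}|\alpha_{\ell k}|^2\frac{\beta_k^2}{\beta^2}\,\mathbf h_{\ell k}\mathbf h_{\ell k}^T.\tag{10}
$$

**Proposition 1.** *If $\mathbf F$ is invertible, the non-coherent CRLB matrix for the target position is $\eta_{nc}\mathbf F^{-1}$.*

*Proof.* Here $\dot E_{\ell k}=(\dot\alpha_{\ell k}-j2\pi f\alpha_{\ell k}\dot\tau_{\ell k})S_k(f)e^{-j2\pi f\tau_{\ell k}}$. By (5), (6) and (9),

$$
\boldsymbol\delta^T\mathbf J\boldsymbol\delta=\frac2{\sigma_w^2}\sum_{k,\ell}|\dot\alpha_{\ell k}|^2+\frac{\mathbf d^T\mathbf F\mathbf d}{\eta_{nc}}.
$$

The best choice in (8) is $\dot\alpha_{\ell k}=0$, and (7) then gives $\sigma^2(\mathbf e)=\eta_{nc}\mathbf e^T\mathbf F^{-1}\mathbf e$. ∎

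### B. Coherent Processing CRLB

Define

$$
\eta_c=\frac{c^2\sigma_w^2}{8\pi^2f_c^2|\zeta|^2},\qquad
\mathbf G=\langle\mathbf u_k\mathbf u_k^T\rangle-\bar{\mathbf u}\bar{\mathbf u}^T+\langle\mathbf v_\ell\mathbf v_\ell^T\rangle-\bar{\mathbf v}\bar{\mathbf v}^T.\tag{11}
$$

Thus $\mathbf G$ is the covariance of the transmitter directions plus that of the receiver directions. Let $\mathbf G_\varepsilon=\mathbf G+\langle\varepsilon_k\mathbf h_{\ell k}\mathbf h_{\ell k}^T\rangle$.

**Proposition 2.** *For every layout, the coherent CRLB is*

$$
\sigma^2(\mathbf e)=\frac{\eta_c}{MN}\,\sup_{\mathbf d\in\mathbb R^2}\left\{2\mathbf e^T\mathbf d-\mathbf d^T\mathbf G_\varepsilon\mathbf d\right\}.\tag{12}
$$

*Proof.* Since $\zeta\neq0$, every amplitude increment can be written as $\dot\zeta=(2\pi f_c/c)(a+jb)\zeta$ with $a,b$ real. Differentiating $E_{\ell k}=\zeta S_k(f)e^{-j2\pi(f_c+f)\tau_{\ell k}}$ gives

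$$
\dot E_{\ell k}=\frac{2\pi f_c}{c}\left[a+j\left(b-\mathbf h_{\ell k}^T\mathbf d-\frac f{f_c}\mathbf h_{\ell k}^T\mathbf d\right)\right]E_{\ell k}.\tag{13}
$$

By (5) and (9),

$$
\boldsymbol\delta^T\mathbf J\boldsymbol\delta=\frac{MN}{\eta_c}\left\langle a^2+(b-\mathbf h_{\ell k}^T\mathbf d)^2+\varepsilon_k(\mathbf h_{\ell k}^T\mathbf d)^2\right\rangle.\tag{14}
$$

For fixed $\mathbf d$, the best choice in (8) is $a=0$ and $b=\langle\mathbf h_{\ell k}^T\mathbf d\rangle$. The middle square then averages to the variance of $\mathbf u_k^T\mathbf d+\mathbf v_\ell^T\mathbf d$. The indices $k$ and $\ell$ of a uniformly chosen path are independent, so the two variances add, giving $\mathbf d^T\mathbf G\mathbf d$. Rescaling $\mathbf d$ by $\eta_c/(MN)$ yields (12). ∎

### C. Discussion

- When $\mathbf G_\varepsilon$ is invertible, (7) and (12) give the position CRLB matrix
$$
\frac{\eta_c}{MN}\mathbf G_\varepsilon^{-1}=\eta_c\left[\sum_{k,\ell}(1+\varepsilon_k)\mathbf h_{\ell k}\mathbf h_{\ell k}^T-MN\langle\mathbf h_{\ell k}\rangle\langle\mathbf h_{\ell k}\rangle^T\right]^{-1}.
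$$
This is the closed form in [1]. It is not used below.

- For $|\alpha_{\ell k}|=|\zeta|$, the scale factors $\eta_{nc}/|\zeta|^2$ and $\eta_c$ have ratio $f_c^2/\beta^2$, the square of the coherency gain of [1]. Equation (14) shows why. A separate phase $b$ for each path would cancel the middle square, whereas a common phase can only subtract the mean.

## IV. Effect of Sensor Locations

As in [1], the placement problem is posed under the narrowband approximation, which drops the terms $\varepsilon_k$. Its error is bounded in Appendix B. Formula (12) becomes

$$
\sigma^2(\mathbf e)=\frac{\eta_c}{MN}\,\sup_{\mathbf d}\left\{2\mathbf e^T\mathbf d-\mathbf d^T\mathbf G\mathbf d\right\}.\tag{15}
$$

Call a set of sensors *symmetric* if it can be split into groups of at least three, each group having equally spaced bearings around the target. The rotations of the groups and the distances to the target are arbitrary.

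**Theorem 3.** *For all $M,N\ge1$ and every layout,*

$$
\sigma_x^2+\sigma_y^2\ \ge\ \frac{\eta_c}{MN}\left(2+\|\bar{\mathbf u}\|^2+\|\bar{\mathbf v}\|^2\right)\ \ge\ \frac{2\eta_c}{MN}.\tag{16}
$$

*The value $2\eta_c/(MN)$ is attained if and only if*

$$
\bar{\mathbf u}=\bar{\mathbf v}=\mathbf 0,\qquad\langle\mathbf u_k\mathbf u_k^T\rangle+\langle\mathbf v_\ell\mathbf v_\ell^T\rangle=\mathbf I.\tag{17}
$$

*These conditions hold whenever the transmitters and the receivers each form a symmetric set. In particular, (1) holds for $M,N\ge3$.*

*Proof.* Take $\mathbf d=\mathbf e$ in (15), for $\mathbf e=\mathbf e_1$ and $\mathbf e=\mathbf e_2$, and add:

$$
\sigma_x^2+\sigma_y^2\ge\frac{\eta_c}{MN}\,(4-\operatorname{tr}\mathbf G).
$$

Since $\mathbf u_k$ and $\mathbf v_\ell$ are unit vectors, $\operatorname{tr}\mathbf G=2-\|\bar{\mathbf u}\|^2-\|\bar{\mathbf v}\|^2$. This proves (16).

If the value $2\eta_c/(MN)$ is attained, then both means vanish and both trial points are maximizers. The gradient $2\mathbf e_i-2\mathbf G\mathbf d$ therefore vanishes at $\mathbf d=\mathbf e_i$ for $i=1,2$. Hence $\mathbf G=\mathbf I$, and (17) follows. Conversely, (17) gives $\mathbf G=\mathbf I$, so the function in (15) is $1-\|\mathbf d-\mathbf e\|^2$. Then $\sigma^2(\mathbf e)=\eta_c/(MN)$ in every direction.

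Finally, consider $Z\ge3$ equally spaced bearings $\theta$. Both $\sum e^{j\theta}$ and $\sum e^{2j\theta}$ vanish, since each is a geometric sum of $Z$ terms whose ratio is a $Z$th root of unity other than $1$. For $\mathbf u=(\cos\theta,\sin\theta)^T$,

$$
\mathbf u\mathbf u^T=\frac12\mathbf I+\frac12\begin{bmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{bmatrix}.
$$

Each group, and hence each symmetric set, thus has mean $\mathbf 0$ and second moment $\mathbf I/2$. This gives (17). ∎

### A. Discussion

- *A single transmitter.* The trial point $\mathbf d=t\mathbf e$, for any real $t$, gives
$$
\sigma_x^2+\sigma_y^2\ge\frac{\eta_c}{MN}\left(4t-t^2\operatorname{tr}\mathbf G\right).\tag{18}
$$
With one transmitter and $L$ receivers, $\operatorname{tr}\mathbf G\le1$, and $t=2$ gives the bound $4\eta_c/L$. Symmetric receivers attain it, because then $\mathbf G=\mathbf I/2$. Taking $L=MN$ recovers the factor of two by which, at equal $\eta_c$, the $M\times N$ system is found in [1] to outperform the $1\times MN$ system.

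- *Other optimal layouts.* Conditions (17) agree with the moment conditions in [1]. The September 2008 version of [1] goes on to describe the symmetric layouts as the complete set of solutions, and that description is too narrow. Take transmitter bearings $0,\gamma,\pi,\pi+\gamma$ with $0<\gamma<\pi/2$, and rotate them by $\pi/2$ to obtain the receiver bearings. Both means vanish, and $\mathbf u_k\mathbf u_k^T+\mathbf v_k\mathbf v_k^T=\mathbf I$ for each $k$. The layout is optimal, although neither set is symmetric.

- *Comparison of the proofs.* The best $t$ in (18) reproduces the familiar inequality $\operatorname{tr}\mathbf G^{-1}\ge4/\operatorname{tr}\mathbf G$, so the underlying estimate is that of [4]. The saving is that this estimate and the removal of $\zeta$ are both choices of variables in (8). Only the quadratic form (14) has to be computed.

| Task | Proof in [1] | Route through [4], [7] | This paper |
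|---|---|---|---|
| Find the information | FIM of order $MN+2$, chain rule | Blocks of the FIM | One energy integral |
| Remove $\zeta$ | Block determinants | Schur complement | Take $a=0$ and $b$ the mean |
| Bound the trace | Relaxation, epigraph, KKT | Eigenvalues, inequality of means | Take $\mathbf d=\mathbf e$ |

## V. Conclusions

The MIMO localization gain of Godrich, Haimovich and Blum follows directly from the variational form of the CRLB. The unknown target phase turns the information into a variance, and that variance splits into a transmitter part and a receiver part. Unit vectors have total variance at most one, which gives the bound $2\eta_c/(MN)$. Equally spaced bearings attain it because they have zero mean and the same variance in every direction.

## Appendix A: Derivation of (9)

Let $m_\ell$ be the noiseless signal at receiver $\ell$. Up to a term free of the parameters, the log-likelihood is

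$$
\frac1{\sigma_w^2}\sum_\ell\left(2\operatorname{Re}\int r_\ell m_\ell^*\,dt-\int|m_\ell|^2dt\right).
$$

Its derivative along $\boldsymbol\delta$ is $(2/\sigma_w^2)\sum_\ell\operatorname{Re}\int w_\ell\dot m_\ell^*\,dt$. By definition, $\boldsymbol\delta^T\mathbf J\boldsymbol\delta$ is the variance of this derivative, which equals $(2/\sigma_w^2)\sum_\ell\int|\dot m_\ell|^2dt$.

Because $\beta_k<\infty$, the $k$th echo is differentiable in $L^2$. Its derivative is a limit of linear combinations of copies of $s_k$ with delays near $\tau_{\ell k}$. The derivatives of different echoes at one receiver are therefore orthogonal, and their energies add. Parseval's identity gives (9).

## Appendix B: Error of the Narrowband Approximation

Put $\varepsilon=\langle\varepsilon_k\rangle=\beta^2/f_c^2$. For the exact CRLB (12), inequality (18) holds with $\mathbf G_\varepsilon$ in place of $\mathbf G$. Since $\|\mathbf h_{\ell k}\|\le2$, we have $\operatorname{tr}\mathbf G_\varepsilon\le2+4\varepsilon$. The choice $t=1/(1+2\varepsilon)$ shows that every layout satisfies

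$$
\sigma_x^2+\sigma_y^2\ge\frac{2\eta_c}{MN(1+2\varepsilon)}.
$$

On the other hand, $\mathbf d^T\mathbf G_\varepsilon\mathbf d\ge\mathbf d^T\mathbf G\mathbf d$, so (12) never exceeds (15). Any layout satisfying (17) thus has exact total CRLB at most $2\eta_c/(MN)$, and is optimal to within a factor $1+2\beta^2/f_c^2$.
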